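\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[top=1.25in, bottom=1.25in, left=1in, right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\LoSt}{\mathrm{LoSt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the local statistics threshold\\ for detecting graph lifts}
\author{Claude}
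\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Kunisky and Yu (2024): the degree-$(2,D)$ local statistics semidefinite programs can tell a random lift of a $d$-regular base graph from a random $d$-regular graph exactly when the base graph is not Ramanujan.
The proof rests on the equation $AX = XM$, which relates the adjacency matrices of a lift and of its base through the indicator matrix $X$ of the fibers.
On a graph with few short cycles, a suitably normalized random approximate solution of this equation satisfies all constraints of the program.
For a Ramanujan base graph we write down a Gaussian solution, and for any other base graph a Rayleigh quotient refutes the program already at $D = 1$.
One argument covers the bipartite and non-bipartite cases, with and without noise.
\end{abstract}

\section{Introduction}

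We consider the task of deciding whether a large $d$-regular graph was drawn uniformly at random or built as a random lift of a fixed small graph.
Throughout, $d \geq 3$ is fixed, and $H$ is a fixed $d$-regular multigraph on $[k]$ with adjacency matrix $M$.
A loop contributes $1$ to the degree and to the diagonal of $M$.

\begin{definition}[Random lift \cite{ALMR,KY}]
Replace each vertex of $H$ by a \emph{fiber} of $m$ vertices.
Replace each edge by an independent uniform perfect matching between the fibers of its endpoints, or inside the one fiber in the case of a loop.
The law of the resulting graph, conditioned to be simple, is denoted $\sL_m(H)$.
\end{definition}

Put $n = km$.
The planted distribution is $\PP = \sL_m(H)$.
The null distribution $\QQ$ is the uniform law $\sG(n,d)$ on simple $d$-regular graphs if $H$ is not bipartite, and its bipartite counterpart $\sG((\frac n2,\frac n2),d)$ if $H$ is bipartite.
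Limits are taken as $m \to \infty$ through the values for which these laws exist.

To treat the two cases together, we let $b \in \{1,2\}$ be the number of \emph{sides}.
If $H$ is bipartite, then $b = 2$, and every finite graph below comes with a bipartition into a first and a second side.
Otherwise $b = 1$, and the only side of a graph is its whole vertex set.
The sides of a regular graph have equal size.

\begin{definition}[Ramanujan graph]
The \emph{nontrivial eigenvalues} of a $d$-regular multigraph are those of its adjacency matrix restricted to the vectors that sum to zero on each side.
The multigraph is \emph{Ramanujan} if they all lie in $[-2\sqrt{d-1},2\sqrt{d-1}]$.
\end{definition}
\noindent
For $b = 2$ this is the property called bipartite Ramanujan in \cite{KY}.

Kunisky and Yu \cite{KY} conjectured that a slightly noisy random lift of a Ramanujan graph cannot be told apart from $\QQ$ in polynomial time.
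From this they derived hardness of certifying bounds on cuts, independent sets, expansion, and other quantities.
Their evidence for the conjecture is a sharp threshold for a family of semidefinite programs (SDPs).
Our goal is a simpler proof of that threshold.

\subsection{Main Result: The Threshold for the Local Statistics Hierarchy}

The local statistics program $\LoSt(2,D)$ of Banks, Mohanty, and Raghavendra \cite{BMR} searches for a degree-2 pseudoexpectation over assignments of the input's vertices to fibers.
Under it, the count of every small partially labelled subgraph must match the planted model, up to a tolerance $\delta$.
The associated test answers ``planted'' when the program is feasible.
It \emph{distinguishes} two laws if both of its error probabilities tend to zero.

\begin{theorem}[{\cite[Theorem 1.9]{KY}}; informal]
\label{thm:informal}
Whether or not $H$ is bipartite, we have the following dichotomy.
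\begin{itemize}
\item If $H$ is Ramanujan, then no fixed $D$ and $\delta > 0$ allow $\LoSt(2,D)$ to distinguish $\PP$ from $\QQ$, whatever amount of noise is applied to $\PP$.
\item If $H$ is not Ramanujan, then some fixed $D$ and $\delta > 0$ do, and they continue to do so under a small enough amount of noise.
\end{itemize}
\end{theorem}

The precise version is Theorem~\ref{thm:main}.
Its proof also shows that $D = 1$ suffices in the second case, and that in the first case the program is feasible on \emph{every} large $d$-regular input with few short cycles.

If $A$ is the adjacency matrix of a lift and the columns of $X \in \{0,1\}^{n\times k}$ indicate the fibers, then
\begin{equation}
\label{eq:lift}
AX = XM.
\end{equation}
The proof has three steps.
\begin{enumerate}
\item If a graph has few short cycles, and a random \emph{real} matrix $X$ is normalized like an indicator matrix and nearly solves \eqref{eq:lift}, then expectation over $X$ is a feasible point (Proposition~\ref{prop:criterion}). This one criterion serves for lifts, noisy lifts, and the null model.
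\item If $H$ is not Ramanujan, the constraints on single edges force a Rayleigh quotient that a random regular graph does not have (Proposition~\ref{prop:upper}).
\item If $H$ is Ramanujan, we obtain $X$ by pairing each eigenvector of $M$ with a Gaussian approximate eigenvector of $A$ (Proposition~\ref{prop:lower}).
\end{enumerate}
We quote only two results, both of which \cite{KY} also uses: the spectral measure of the regular tree, and, for step 2 alone, the spectral gap of random regular graphs.

\subsection{Related Work}

\paragraph{Local statistics}
The proof in \cite{KY}, which is the only earlier one we know, extends the analyses of block models in \cite{BMR,BBKMW}.
It passes through two auxiliary programs, the Path Statistics SDP and its symmetric variant, each in a bipartite and a non-bipartite form.
Infeasibility is certified by a Chebyshev polynomial of large degree.
Feasibility relies on results from \cite{BMR,BBKMW}: moment-matching polynomials, a repair of Gram vectors near short cycles, means and variances of subgraph counts in the configuration model, and a pruning lemma for forests.
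Our proof needs neither the auxiliary programs nor these results.

We do keep three ideas from that line of work.
Solutions are built from polynomials in $A$, as already in \cite{BKM}; forest statistics are reduced to walk statistics, as in \cite{BMR,BBKMW}; and the solution is assembled one eigenvector of $M$ at a time, as in \cite{KY}.
Our infeasibility argument is a version of Hoffman's bound \cite{Hoffman}.

\paragraph{Gaussian waves}
Cs\'oka, Gerencs\'er, Harangi, and Vir\'ag \cite{CGHV} showed that local linear functions of independent Gaussians give approximate eigenvectors on the regular tree, for every eigenvalue in its spectrum.
Related constructions give SDP solutions for random constraint satisfaction problems \cite{DMOSS,MOSW}.
Lemma~\ref{lem:wave} adapts this idea so that the variances and the sums over sides are exactly right on a finite graph.

\paragraph{Short cycles}
Lemma~\ref{lem:cycles} is a crude use of the switching method; see \cite{MWW}.
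Yu \cite{Yu} recently obtained much finer results on cycle counts in noisy lifts, and used them to prove that low-degree symmetric polynomial threshold functions also fail at this detection problem.

\subsection{Open Problems}

The question in \cite{KY} of lower bounds at degree greater than $2$ in the label variables is not addressed here.
Our Gaussian matrix imitates a Boolean one only in its first two moments.
It would be interesting to know whether having few short cycles still suffices for feasibility at degree $4$.

\section{Preliminaries}

\subsection{Notation}

Input graphs $G, G'$ are simple and $d$-regular on $n$ vertices, with adjacency matrices $A, A'$.
We use $u,v$ for their vertices and $i,j$ for vertices of $H$, which we also call \emph{labels}.
We write $\one$ for an all-ones vector, $e_u$ for a standard basis vector, and $(t)_r = t(t-1)\cdots(t-r+1)$.
For a polynomial $p$, the sum of the absolute values of its coefficients is $\|p\|_1$; this norm is submultiplicative.
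``W.h.p.'' means with probability tending to $1$.

A map between the vertex sets of two graphs is \emph{aligned} if it sends each side into the side with the same number.
It is \emph{admissible} if it is aligned or, when $b=2$, exchanges the two sides.
When $b = 1$ every map is aligned.
We number the sides of a lift so that its projection to $H$ is aligned.

\subsection{The Regular Tree and Random Regular Graphs}
\label{sec:tree}

Let $\TT$ be the infinite $d$-regular tree, with root $o$ and adjacency operator $A_\TT$.
These are the two results we quote.

\begin{proposition}[Spectral measure of the tree \cite{Kesten,McKay}]
\label{prop:kesten}
There is a probability measure $\mu$ whose support is exactly $[-2\sqrt{d-1},2\sqrt{d-1}]$ such that $\|g(A_\TT)e_o\|^2 = \int g^2\,d\mu$ for every real polynomial $g$.
\end{proposition}

\begin{proposition}[Spectral gap; \cite{Friedman} for $b=1$, \cite{BDH} for $b=2$]
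\label{prop:friedman}
Fix $\rho > 2\sqrt{d-1}$. W.h.p., all nontrivial eigenvalues of $G \sim \QQ$ lie in $[-\rho,\rho]$.
\end{proposition}

The entry $(A_\TT^s)_{ov}$ depends only on $\dist(o,v)$, equals $1$ at distance $s$, and vanishes at larger distances.
By triangularity, the functions $v \mapsto P(A_\TT)_{ov}$, for polynomials $P$ of degree at most $R$, are therefore exactly the functions of $\dist(o,v)$ that vanish beyond distance $R$.

\begin{definition}
A vertex $u$ of $G$ is \emph{$R$-good} if the ball of radius $R$ around it induces a tree, and \emph{$R$-bad} otherwise.
\end{definition}
\noindent
The ball around an $R$-good vertex $u$ is isomorphic to the ball of radius $R$ around $o$.
If $\deg P \leq R$, then $P(A)e_u$ is supported on this ball, and the isomorphism carries it to $P(A_\TT)e_o$.

\subsection{Noise Models and Short Cycles}

We use the noise models of \cite{KY}.
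Let $\Delta(G,G') = |E(G)\triangle E(G')|/(2n)$, so that $\Delta(G,G') \leq \eps$ means that $A$ and $A'$ differ in at most $4\eps n$ entries.

\begin{definition}[Noise]
\emph{Adversarial noise} replaces $G$ by any $G'$ with $\Delta(G,G') \leq \eps$.
\emph{Random noise} removes a uniform set of $\lfloor \eps n\rfloor$ edges, and inserts a uniform set of edges among those restoring a simple $d$-regular graph.
Noise applied to a lift is \emph{respectful} if insertions between fibers $i,j$ with $M_{ij}=0$ are forbidden.
When $b=2$ the program is formulated relative to the bipartition, and all noise is required to keep it.
\end{definition}

\begin{lemma}
\label{lem:cycles}
Fix $R$. Draw $G$ from $\QQ$, from $\PP$, or from $\PP$ followed by any amount of random noise, respectful or not. The expected number of $R$-bad vertices of $G$ is $O(1)$.
\end{lemma}

\begin{proof}
Call a cycle \emph{short} if its length is at most $2R+1$.
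Every $R$-bad vertex is within distance $R$ of a short cycle, so it is enough to show that there are $O(1)$ short cycles in expectation.

Let $F$ be a random set of oriented edges of $G$.
Suppose that the probability of $(G,F)$ is unchanged by every switching $(u,v),(u',v') \mapsto (u,v'),(u',v)$ within $F$ that keeps the graph simple.
Condition on $|F| = N$, and let $T$ count the edges of $F$ on short cycles.
An edge $(u,v)\in F$ on a short cycle can be switched with any of the $N - O(1)$ edges of $F$ at distance at least $2$ from that cycle, and afterwards $\dist(u,v) \leq 2R$ still holds.
Each outcome thus arises in $O(N)$ ways: there are $N$ choices for $(u,v')$, and then $O(1)$ for $v$ and $u'$.
Hence $(N - O(1))\,\EE T \leq O(N)$.
Since also $T \leq N$, we get $\EE T = O(1)$.
So $O(1)$ short cycles use an edge of $F$, in expectation.

For $\QQ$, take $F$ to be all edges.
For $\PP$, take each of the matchings in turn.
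For the noise, take the inserted edges between each pair of (possibly equal) fibers in turn; a cycle with no inserted edge was already in the lift.
Orient $F$ from one side or fiber to the other, or uniformly at random if there is only one.
In each case the invariance holds because the edges in question were chosen uniformly, subject to constraints that a switching preserves.
\end{proof}

\section{Local Statistics Algorithm: Proof of Theorem~\ref{thm:informal}}

\subsection{Local Statistics SDP}

The variables form an $n \times k$ matrix $x = (x_{ui})$, with column sums $s_i = \sum_u x_{ui}$.
A \emph{labelling} $\sigma: V(G) \to [k]$ is identified with the point where $x_{ui}$ is $1$ if $\sigma(u) = i$ and $0$ otherwise.

\begin{definition}[Pattern]
A \emph{pattern}, or partially labelled graph, is a nonempty simple graph $\alpha$ together with a set $S \subseteq V(\alpha)$ and an aligned map $\tau: S \to [k]$.
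We write $c(\alpha)$ for its number of components.
Its counting polynomial and its weight are
\begin{equation}
\label{eq:pattern}
p_\alpha(x) = \sum_{\phi}\prod_{a \in S} x_{\phi(a),\tau(a)},
\qquad
w_\alpha = \sum_{\hat\tau}
\frac{\prod_{a \in V(\alpha)}\prod_{j \in [k]} (M_{\hat\tau(a),j})_{\deg_j(a)}}{\prod_{\{a,a'\} \in E(\alpha)} M_{\hat\tau(a),\hat\tau(a')}}.
\end{equation}
Here $\phi$ runs over admissible embeddings (injective homomorphisms) of $\alpha$ in $G$, and $\hat\tau: V(\alpha) \to [k]$ runs over admissible extensions of $\tau$.
The number of neighbors of $a$ with $\hat\tau$-label $j$ is $\deg_j(a)$, and terms with denominator zero are omitted.
\end{definition}

\begin{definition}[Local statistics SDP]
\label{def:lost}
For $D \geq 1$ and $\delta > 0$, the program $\LoSt_\delta(2,D)$ on input $G$ asks for a linear map $\pE: \RR[x]_{\leq 2} \to \RR$ with $\pE 1 = 1$ and the following properties.
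\begin{enumerate}
\item (Positivity) $\pE p^2 \geq 0$ for all $p$ of degree at most $1$.
\item (Hard constraints) $\pE p = 0$ if $p$ vanishes at every admissible labelling.
\item (Label constraints) $\pE s_i = m$ and $\pE s_is_j = m^2$ for all $i,j$.
\item (Moment constraints) For each pattern with $|S| \leq 2$, at most $D$ edges, and at most $2D+2$ vertices,
\[
\big|\pE p_\alpha - m^{|V(\alpha)|-|E(\alpha)|}\,w_\alpha\big| \leq \delta n^{c(\alpha)}.
\]
\end{enumerate}
\end{definition}

\begin{remark}
This is the program of \cite[Section 3.3]{KY}, where $w_\alpha$ is written $(M)_\tau^{(\alpha,S)}$.
There the hard constraints are given by an ideal whose zeros are the admissible labellings.
That ideal contains every $x_{ui}^2 - x_{ui}$, so it consists of all polynomials vanishing at those zeros.
The label constraints there fix $\pE p_\alpha$ for edgeless $\alpha$; modulo the ideal, these $p_\alpha$ are multiples of $1$, $s_i$, $s_i(s_i-1)$, and $s_is_j$ with $i \neq j$.
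Our bound $2D+2$ only limits the number of unlabelled isolated vertices, which merely rescale $p_\alpha$.
It keeps the list of patterns finite, and any larger constant works in the proofs.
\end{remark}

We can now state the result precisely.

\begin{theorem}[Local statistics threshold]
\label{thm:main}
Fix $D \geq 1$ and $\delta > 0$.
\begin{enumerate}[(a)]
\item For every $H$ there is $\eps > 0$ such that, w.h.p.\ over $G \sim \PP$, the program $\LoSt_\delta(2,D)$ is feasible on all $G'$ with $\Delta(G,G') \leq \eps$.
\item Suppose that $\eps \geq 0$ and that $H$ has a nontrivial eigenvalue $\lambda$ with $|\lambda| > 2\sqrt{d-1} + k^2\delta + 4k\eps$. Then, w.h.p.\ over $G \sim \QQ$, the program is infeasible on all $G'$ with $\Delta(G,G') \leq \eps$.
\item If $H$ is Ramanujan, then (a) also holds for $G \sim \QQ$, and for $G$ drawn from $\PP$ followed by any amount of random noise, respectful or not.
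\end{enumerate}
\end{theorem}
\noindent
This contains Theorem~\ref{thm:informal}.
If $H$ is not Ramanujan, choose $\delta$ and then $\eps$ small enough for both (a) and (b).
If $H$ is Ramanujan, then by (c) the test w.h.p.\ answers ``planted'' on $\QQ$, so it fails no matter what is done to $\PP$.

\subsection{Relaxed Labellings}

All of our feasible points will be true expectations over matrices of the following kind.

\begin{definition}[Relaxed labelling]
A \emph{relaxed labelling} of $G$ is a random matrix $X \in \RR^{n\times k}$ with finite second moments such that:
\begin{enumerate}[label=(R\arabic*)]
\item almost surely, every row sums to $1$, every column sums to $m$, and $X_{ui} = 0$ whenever $u$ and $i$ are on different sides;
\item $\EE X_{ui}^2 = \EE X_{ui}$ and $\EE X_{ui}X_{uj} = 0$, for all $u$, $i$, and $j \neq i$.
\end{enumerate}
Its \emph{defect} is $\frac1n\EE\|AX - XM\|_F^2$.
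\end{definition}

\begin{proposition}[Feasibility criterion]
\label{prop:criterion}
For all $D$ and $\delta > 0$ there is $\eta \in (0,1)$ such that the following holds for large $n$.
If $G$ has at most $\eta n$ vertices that are $D$-bad, and $X$ is a relaxed labelling of defect at most $\eta$, then $\pE p = \EE p(X)$ is feasible for $\LoSt_\delta(2,D)$.
\end{proposition}

\begin{proof}
Implied constants depend only on $H$ and $D$.
By (R1) and (R2) we have $\sum_i \EE X_{ui}^2 = 1$ and $\EE X^\top X = mI$.
The first identity and Cauchy--Schwarz give
\begin{equation}
\label{eq:l1}
|\EE p(X)| \leq \|p\|_1 \qquad \text{whenever } \deg p \leq 2.
\end{equation}

\paragraph{(1) Exact constraints:}
Positivity and the label constraints are immediate.
Let $p \in \RR[x]_{\leq 2}$ vanish at all aligned labellings, and give each vertex $u$ a default label on its own side.
In $p$, set $x_{ui} = 0$ when $u$ and $i$ are on different sides, and eliminate the default variables using the row sums.
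Then replace $x_{ui}^2$ by $x_{ui}$, and $x_{ui}x_{uj}$ by $0$ for $i \neq j$.
These steps change neither $\EE p(X)$ nor the values of $p$ at aligned labellings.
What remains is a combination of $1$, $x_{ui}$, and $x_{ui}x_{vj}$, with $u \neq v$ and non-default labels.
Evaluating it at labellings with zero, one, and then two non-default labels shows that all of its coefficients vanish.
So $\EE p(X) = 0$.

\paragraph{(2) Connected patterns:}
From now on we keep only the aligned terms of both sums in \eqref{eq:pattern}.
This is enough.
If $S \neq \emptyset$, the side-exchanging terms contribute nothing to $p_\alpha(X)$ or to $w_\alpha$.
If $S = \emptyset$, they are the aligned terms of the same pattern with its sides swapped.

Let $\alpha$ be connected.
Choose a root $a$, taking $a \in S$ if $S \neq \emptyset$, and let $U$ be the side of $G$ matching that of $a$.
An embedding is aligned exactly when it sends $a$ into $U$.
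There are $O(1)$ embeddings with $a \mapsto u$, and if $u$ is $D$-good they correspond to the embeddings in $\TT$ with $a \mapsto o$.
Let $C$ be the number of the latter.
If $S$ has a second vertex $a'$, the number of them with $a' \mapsto v$ depends only on $\dist(o,v)$.
By Section~\ref{sec:tree} it equals $P(A_\TT)_{ov}$, for a polynomial $P$ of degree at most $D$.
Writing $i = \tau(a)$ and $j = \tau(a')$ when these exist, set
\[
\hat p_\alpha =
\begin{cases}
Cn/b & \text{if } |S| = 0,\\
C\sum_{u \in U} x_{ui} & \text{if } |S| = 1,\\
\sum_{u \in U}\sum_v P(A)_{uv}\,x_{ui}x_{vj} & \text{if } |S| = 2.
\end{cases}
\]
Each $D$-good $u \in U$ contributes the same terms to $p_\alpha$ and to $\hat p_\alpha$, so
\begin{equation}
\label{eq:approx}
\|p_\alpha - \hat p_\alpha\|_1 = O(\eta n), \qquad \|p_\alpha\|_1 + \|\hat p_\alpha\|_1 = O(n).
\end{equation}
If $\alpha$ has a cycle, then $\hat p_\alpha = 0$.
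If $\alpha$ is a tree, we claim that
\begin{equation}
\label{eq:tree}
\hat p_\alpha(X) = m w_\alpha \ \text{ a.s.\ if } |S| \leq 1,
\qquad
\EE \hat p_\alpha(X) = m w_\alpha + O(\sqrt\eta\, n) \ \text{ if } |S| = 2.
\end{equation}

To compute $w_\alpha$, give $o$ any label, and label the rest of $\TT$ outwards so that a vertex labelled $\ell$ has $M_{\ell\ell'}$ neighbors labelled $\ell'$.
This is possible because $M$ is symmetric, and the indicator matrix $X_\TT$ of this labelling satisfies $A_\TT X_\TT = X_\TT M$.
If $o$ has label $\hat\tau(a)$, then the $\hat\tau$-term of $w_\alpha$ counts the embeddings in $\TT$ that send $a$ to $o$ and induce $\hat\tau$.
Indeed, embed $\alpha$ from the root outwards.
The numerator counts the ways to place the neighbors of each vertex, and the denominator accounts for the parent of each non-root vertex having been placed already.
Summing over $\hat\tau$ gives $w_\alpha = Ck/b$ if $|S| = 0$, and $w_\alpha = C$ if $|S| = 1$.
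With (R1), this is the first half of \eqref{eq:tree}.
For $|S| = 2$ it gives
\[
w_\alpha = (P(A_\TT)X_\TT)_{oj} = (X_\TT P(M))_{oj} = P(M)_{ij}.
\]
In this case $\hat p_\alpha(X) = (X^\top P(A)X)_{ij}$ by (R1).
Since $\EE X^\top X = mI$, we get
\[
\EE\hat p_\alpha(X) - m w_\alpha = \EE\big\langle Xe_i,\ (P(A)X - XP(M))e_j\big\rangle.
\]
The identity $A^sX - XM^s = \sum_{t=0}^{s-1}A^t(AX - XM)M^{s-1-t}$, together with $\|A\| = \|M\| = d$, shows that $\EE\|P(A)X - XP(M)\|_F^2 = O(\eta n)$.
Cauchy--Schwarz now gives the second half of \eqref{eq:tree}.

\paragraph{(3) General patterns:}
Let $\alpha$ have components $\alpha_1,\dots,\alpha_c$, so that $w_\alpha = \prod_t w_{\alpha_t}$.
The product $\prod_t p_{\alpha_t}$ differs from $p_\alpha$ only by the tuples of embeddings whose images overlap, and there are $O(n^{c-1})$ of these.
By \eqref{eq:l1} and \eqref{eq:approx},
\[
\EE p_\alpha(X) = \EE\prod_t \hat p_{\alpha_t}(X) + O(\eta n^c + n^{c-1}).
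\]
If some component has a cycle, the product is zero, and the target $m^{|V(\alpha)|-|E(\alpha)|}w_\alpha$ is $O(n^{c-1})$.
Otherwise the target is $m^cw_\alpha$.
At most one component has two labels, and by \eqref{eq:tree} all other factors are constants, so the product has expectation $m^cw_\alpha + O(\sqrt\eta\,n^c)$.
In both cases the total error is $O((\sqrt\eta + 1/n)\,n^c)$.
This is at most $\delta n^c$ for small $\eta$ and large $n$.
\end{proof}

\subsection{Proof of Upper and Lower Bounds}

Both bounds are deterministic statements about the input graph.
We begin with infeasibility, for which the only moment constraints needed are those of single edges.

\begin{proposition}[Upper bound]
\label{prop:upper}
Suppose that the nontrivial eigenvalues of $G$ lie in $[-\rho,\rho]$, and that $H$ has a nontrivial eigenvalue $\lambda$ with $|\lambda| > \rho + k^2\delta + 4k\eps$.
Then, for every $D \geq 1$, $\LoSt_\delta(2,D)$ is infeasible on all $G'$ with $\Delta(G,G') \leq \eps$.
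\end{proposition}

\begin{proof}
Let $f \perp \one$ be a unit eigenvector of $M$ for $\lambda$.
If $b = 2$ we may assume $\lambda > 0$, by negating $f$ on one side.
Suppose that $\pE$ is feasible on $G'$, and let $Y = \pE\,(xf)(xf)^\top \succeq 0$.

By the hard constraints, $Y_{uu} = \sum_i f_i^2\,\pE x_{ui}$, where the numbers $\pE x_{ui} = \pE x_{ui}^2$ are nonnegative and sum to $1$ over $i$.
So all entries of $Y$ lie in $[-1,1]$.
The label constraints give
\[
\operatorname{tr} Y = m, \qquad \one^\top Y\one = m^2(\one^\top f)^2 = 0.
\]
Hence $\langle A,Y\rangle/m$ is a weighted average of Rayleigh quotients of $A$ at vectors orthogonal to $\one$.
It is therefore at most $\rho$, and if $b = 1$ it is also at least $-\rho$.

The moment constraint for an edge with labels $i,j$ reads $|\pE(x^\top A'x)_{ij} - mM_{ij}| \leq \delta n$.
(If $b = 2$ and $i,j$ are on the same side, then $M_{ij}=0$ and the hard constraints make the first term zero.)
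Sum these with coefficients $f_if_j$, and use $(\sum_i|f_i|)^2 \leq k$, to get $|\langle A',Y\rangle - m\lambda| \leq k\delta n$.
Also $|\langle A - A',Y\rangle| \leq 4\eps n$.
So $\langle A,Y\rangle/m$ is within $k^2\delta + 4k\eps$ of $\lambda$, a contradiction.
\end{proof}

For the lower bound we need approximate eigenvectors that are normalized exactly.

\begin{lemma}
\label{lem:wave}
Let $|\lambda| \leq 2\sqrt{d-1}$ and $\theta \in (0,1)$. There is $R$ such that the following holds for large $n$.
If $G$ has at most $\theta n$ vertices that are $R$-bad, then there is a centered Gaussian vector $y \in \RR^n$ that sums to zero on each side and satisfies
\[
\EE y_u^2 = 1 \ \text{ for all } u, \qquad \EE\|Ay - \lambda y\|^2 \leq 9d^2\theta n.
\]
\end{lemma}

\begin{proof}
Choose a polynomial $g$ with
\[
g(d) = g(-d) = 0, \qquad \int g^2\,d\mu = 1-\theta, \qquad \int (t-\lambda)^2g(t)^2\,d\mu(t) < \theta.
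\]
To see that one exists, note that $\lambda$ is in the support of $\mu$, so a multiple of the indicator of a short interval around $\lambda$ has the last two properties.
Polynomials divisible by $d^2 - t^2$ are dense in $L^2(\mu)$, by the Weierstrass theorem and because $d^2 - t^2$ has no zero on the support.
Approximate the indicator by such a polynomial and rescale.

Put $R = \deg g + 1$.
Let $\xi_v$ be independent standard Gaussians at the $R$-good vertices and zero elsewhere, and let $z = g(A)\xi$.
The indicator of a side is a combination of eigenvectors of $A$ with eigenvalues $\pm d$, so $g(A)$ annihilates it.
Thus $z$ sums to zero on each side.
Applying Proposition~\ref{prop:kesten} to the columns of $g(A)$ and $(A-\lambda I)g(A)$ at good vertices gives
\[
\EE\|z\|^2 \geq (1-\theta)^2n, \qquad \EE\|Az - \lambda z\|^2 \leq \theta n.
\]
Write $g(A_\TT)_{ov} = \gamma(\dist(o,v))$.
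A sphere in $G$ has no more vertices than the sphere of the same radius in $\TT$.
So for every vertex $u$, good or bad,
\[
\EE z_u^2 = \sum_{v \text{ good}} \gamma(\dist(u,v))^2 \leq \sum_{v \in \TT}\gamma(\dist(o,v))^2 = 1-\theta.
\]

It remains to supply the missing variance.
Let $r_u = (1 - \EE z_u^2)^{1/2}$, so that $\sqrt\theta \leq r_u \leq 1$ and $\sum_u r_u^2 \leq 2\theta n$.
On each side, deal the numbers $r_u$ into three piles, always adding to the lightest.
The three totals differ by at most $1$, and for large $n$ each is at least $1$, so they are the edge lengths of a triangle.
Going around this triangle gives vectors $h_u \in \RR^2$ with $\|h_u\| = r_u$ that sum to zero on the side.
Take a standard Gaussian $\zeta \in \RR^2$ independent of $\xi$, and set
\[
y_u = z_u + \langle h_u,\zeta\rangle.
\]
Then $y$ sums to zero on each side and $\EE y_u^2 = 1$.
Since $\|A - \lambda I\| \leq 2d$, independence gives $\EE\|Ay - \lambda y\|^2 \leq \theta n + 4d^2\cdot 2\theta n \leq 9d^2\theta n$.
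\end{proof}

\begin{proposition}[Lower bound]
\label{prop:lower}
Let $H$ be Ramanujan. For all $D$ and $\delta > 0$ there are $R$ and $\theta > 0$ such that, for large $n$, $\LoSt_\delta(2,D)$ is feasible on every $G$ with at most $\theta n$ vertices that are $R$-bad.
\end{proposition}

\begin{proof}
Take $\eta$ from Proposition~\ref{prop:criterion} and put $\theta = \eta/(18d^2)$.
Let $f_1,\dots,f_{k-b}$ be orthonormal eigenvectors of $M$ that sum to zero on each side, with eigenvalues $\lambda_1,\dots,\lambda_{k-b}$.
Take $R \geq D$ large enough for Lemma~\ref{lem:wave} to apply to each $\lambda_t$, and let $y_1,\dots,y_{k-b}$ be the resulting vectors, drawn independently.
Define
\[
Z = \frac bk\,\one\one^\top + \sqrt{\frac bk}\,\sum_{t=1}^{k-b} y_tf_t^\top \in \RR^{n\times k},
\qquad
X_{ui} = \begin{cases} Z_{ui} & \text{if $u$ and $i$ are on the same side},\\ 0 & \text{otherwise}.\end{cases}
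\]

Property (R1) holds because every $y_t$ and every $f_t$ sums to zero on each side.
For (R2), note that $\sum_t f_tf_t^\top$ is the projection onto the vectors summing to zero on each side of $H$.
So for $u,i,j$ on the same side, $\EE X_{ui} = b/k$ and
\[
\EE X_{ui}X_{uj} = \frac{b^2}{k^2} + \frac bk\Big(I_{ij} - \frac bk\Big) = \frac bk\,I_{ij}.
\]
If $b = 1$, then $X = Z$.
If $b = 2$, the $(u,i)$ entry of $AX - XM$ equals that of $AZ - ZM$ when $u$ and $i$ are on different sides, and is zero otherwise.
Since $AZ - ZM = \sqrt{b/k}\,\sum_t(Ay_t - \lambda_ty_t)f_t^\top$, in either case
\[
\EE\|AX - XM\|_F^2 \leq \frac bk\sum_t\EE\|Ay_t - \lambda_ty_t\|^2 \leq 18d^2\theta n = \eta n.
\]
Proposition~\ref{prop:criterion} now applies.
\end{proof}

\begin{remark}
This construction also avoids a difficulty in the bipartite argument of the April 2024 version of \cite{KY}.
The bipartite Symmetric Path Statistics SDP used there asks for a matrix $\widetilde P$ that vanishes between the sides, which forces $\langle\widetilde P,A\rangle = 0$.
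It also asks that $\langle\widetilde P,A\rangle$ be within $\delta n$ of $\frac{k-2}{k}\lambda n$.
These requirements conflict when $k > 2$, $\lambda \neq 0$, and $\delta$ is small.
\end{remark}

\subsection{Robustness and Conclusion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) follows from Propositions~\ref{prop:friedman} and~\ref{prop:upper}, with $\rho$ close enough to $2\sqrt{d-1}$.

For the other parts, fix $R$ and suppose that $\Delta(G,G') \leq \eps$.
At most $4\eps n$ vertices touch an edge of $E(G)\triangle E(G')$, and a vertex at distance more than $R$ in $G$ from all of them has the same ball of radius $R$ in both graphs.
By Lemma~\ref{lem:cycles} and Markov's inequality, under each law in (a) and (c), w.h.p.\ every such $G'$ has at most $O_{d,R}(\eps n) + o(n)$ vertices that are $R$-bad.
For small $\eps$, part (c) now follows from Proposition~\ref{prop:lower}.

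For part (a), let $X$ be the indicator matrix of the fibers of the lift $G$.
It is a non-random relaxed labelling of $G'$, and $A'X - XM = (A' - A)X$ by \eqref{eq:lift}.
The entries of this matrix lie in $[-d,d]$, and their absolute values sum to at most $4\eps n$.
So the defect is at most $4d\eps$, and Proposition~\ref{prop:criterion} applies once $\eps$ is small enough.
\end{proof}

\end{document}
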